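\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tG}{\tilde G}
\newcommand{\tV}{\tilde V}
\DeclareMathOperator{\rk}{rk}

\title{Connectivity conditions for symmetric rigidity\\ for all point groups and in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaszanitzky and Schulze gave connectivity conditions for the rigidity of symmetric frameworks in the plane for certain point groups, and asked about the other groups and about higher dimensions. We extend their theorem on forced symmetric rigidity to every plane point group, and their theorems on infinitesimal rigidity to every abelian one. In $\R^d$ we show that $d(d+1)$-connectivity, counted in vertex orbits, implies forced symmetric rigidity for every point group and infinitesimal rigidity for every abelian point group. All these constants are best possible. For infinitesimal rigidity with non-abelian symmetry we show that a larger constant suffices, and that $d(d+1)$ in general does not.
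\end{abstract}

\noindent{\em Key words}: infinitesimal rigidity; point group; gain graph; connectivity.

\section{Introduction}

A \emph{framework} $(\tG,p)$ in $\R^d$ consists of a finite simple graph $\tG=(\tV,\tilde E)$ and distinct points $p_v\in\R^d$, $v\in\tV$. Velocities $m_v\in\R^d$ form an \emph{infinitesimal motion} if
\[
\langle p_x-p_y,m_x-m_y\rangle=0\qquad\text{for every edge }xy .
\]
The motion is \emph{trivial} if it comes from an infinitesimal isometry $x\mapsto Sx+t$, with $S$ skew-symmetric. A framework that has only trivial motions is \emph{infinitesimally rigid}.

For generic $p$, high connectivity forces rigidity. In the plane, 6-connectivity is enough by a theorem of Lov\'asz and Yemini \cite{LY}, and Jackson and Jord\'an \cite{JJ} weakened this hypothesis to 6-mixed-connectivity. More recently, Vill\'anyi \cite{Vil} proved that $d(d+1)$-connectivity is enough in $\R^d$.

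A symmetric framework is not generic, so these theorems do not apply to it. There are two questions to ask about such a framework. The first is whether its symmetric motions are trivial, which is called \emph{forced symmetric rigidity}. In the plane this has been characterised except for the dihedral groups of order divisible by four \cite{JKT,MT}. The second is whether all its motions are trivial. Here characterisations in the plane are known for the reflection group and for the rotation groups of order $2$, $4$, $6$ or of odd order below $1000$ \cite{Ike,LS,ST}, and the natural counts are insufficient for even orders from $8$ on \cite{LS}. In higher dimensions there are characterisations for special models, such as body-bar frameworks \cite{CKST,Tan}.

Kaszanitzky and Schulze \cite{KS} derived connectivity conditions for both kinds of rigidity in the plane. Their proofs use the rank formulas that come with the characterisations. As their main open question, they asked for such conditions for the remaining plane groups and in higher dimensions.

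We give such conditions for every finite point group in every dimension $d\ge2$, without using any characterisation. As in \cite{KS}, the group acts freely on the vertices. Our constants are sharp for forced symmetric rigidity with any group, and for infinitesimal rigidity with any abelian group. For infinitesimal rigidity with a non-abelian group we do not determine the best constant, but we show that it can be larger than in the abelian case.

Section~\ref{sec:prelim} sets up the linear algebra. Section~\ref{sec:results} contains the theorems and the examples that limit them. The plane theorems are proved in Section~\ref{sec:plane}, where a count in the style of \cite{JJ,KS,LY} is combined with a local analysis of stresses that replaces the rank formulas. The theorems in $\R^d$ are proved in Section~\ref{sec:high} by adapting Vill\'anyi's random ordering argument.

\section{Rigidity of symmetric frameworks}\label{sec:prelim}

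\subsection{Symmetric graphs}

Throughout, $d\ge2$ and $\Gamma$ is a finite subgroup of $O(d)$. In the plane $\Gamma$ is a reflection group $\C_s$, a rotation group $\C_k$, or a dihedral group $\C_{kv}$ of order $2k$.

A graph $\tG$ is \emph{$\Gamma$-symmetric} if $\Gamma$ acts on it by automorphisms, freely on the vertices. Its \emph{quotient} is the multigraph $G=(V,E)$ of vertex orbits and edge orbits. In examples we describe $\tG$ as the \emph{covering graph} of a \emph{gain graph}: an edge from $u$ to $v$ with gain $\alpha\in\Gamma$ stands for the edges $\{\gamma u,\gamma\alpha v\}$, $\gamma\in\Gamma$. An edge $\{v,\gamma v\}$ of $\tG$ is a \emph{loop edge}, and it is \emph{fixed} if $\gamma$ is an involution. Deleting the fixed edges from $\tG$ gives $\tG_\ell$. A connected multigraph without bridges is \emph{2-edge-connected}, even if it has only one vertex.

As in \cite{JJ,KS}, a graph is \emph{$n$-mixed-connected} if it stays connected after deleting any vertex set $U$ and edge set $Z$ with $2|U|+|Z|<n$. We call $\tG$ \emph{$n$-orbit-connected} if it has more than $n$ vertex orbits and stays connected after deleting all loop edges together with any set of fewer than $n$ vertex orbits. Every vertex of such a graph has neighbours in at least $n$ other orbits, and the graph is $n$-connected. For the trivial group the notion is ordinary $n$-connectivity. In general it holds whenever $\tG$ without its loop edges is $((n-1)|\Gamma|+1)$-connected.

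\subsection{Symmetric frameworks}

A map $p:\tV\to\R^d$ is \emph{symmetric} if $p_{\gamma v}=\gamma p_v$ for all $\gamma$ and $v$. The framework $(\tG,p)$ is \emph{$\Gamma$-generic} if, in addition, the coordinates of a set of orbit representatives are algebraically independent over the field generated by the entries of the matrices in $\Gamma$. It is \emph{forced symmetric rigid} if every infinitesimal motion with $m_{\gamma v}=\gamma m_v$ for all $\gamma$ and $v$ is trivial.

From now on $p$ is $\Gamma$-generic. We then have the following.
\begin{itemize}
\item[(G1)] A set of at most $d+1$ vertices is affinely independent if it contains at most one pair of vertices from a common orbit.
\item[(G2)] If $d=2$, no three vertices are collinear.
\end{itemize}
For (G1), add the points one at a time, starting with the pair. For (G2), use (G1) and the fact that each orbit lies on a circle.

\subsection{Symmetric motions}

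Let $\rho$ be a representation of $\Gamma$ on $W=\CC^r$, written with algebraic entries, and extend $\langle\cdot,\cdot\rangle$ bilinearly. A field $m:\tV\to\CC^d\otimes W$ is \emph{$\rho$-symmetric} if $m_{\gamma v}=(\gamma\otimes\rho(\gamma))m_v$ for all $\gamma$ and $v$. Put
\[
D_{xy}(m)=\langle p_x-p_y,m_x-m_y\rangle\in W .
\]
For a $\Gamma$-symmetric graph $F$ on an invariant subset of $\tV$, let $M(F)$ be the space of $\rho$-symmetric fields on its vertices with $D_e(m)=0$ for every edge $e$. We call these the \emph{$\rho$-symmetric motions} of $F$. They are the solutions of a linear system with $dr$ unknowns for each vertex orbit and $r$ equations for each edge orbit (compare \cite{ST,SW}). We write $\rk F$ for the rank of this system. By genericity, the rank cannot increase if $p$ is replaced by another symmetric map, injective or not.

A field is \emph{trivial on} $X\subseteq\tV$ if each of its $r$ components agrees on $X$ with a complex infinitesimal isometry. Forced symmetric rigidity concerns the case $\rho=1$. The following decomposition is standard \cite{ST}.

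\begin{lem}\label{lem:irr}
If all $\rho$-symmetric motions of $\tG$ are trivial for every irreducible $\rho$, then $(\tG,p)$ is infinitesimally rigid.
\end{lem}
\begin{proof}
The complex infinitesimal motions form a $\Gamma$-module under $(\gamma u)_v=\gamma u_{\gamma^{-1}v}$, and this module is a sum of irreducible ones. Let $u_1,\dots,u_r$ be a basis of an irreducible summand, and let $w_1,\dots,w_r$ be the dual basis of its dual $W$. Then $\sum u_j\otimes w_j$ is a $\rho$-symmetric motion for the representation $\rho$ on $W$. So each $u_j$ is trivial.
\end{proof}

Fix $\rho$ and write $M=M(\tG)$. Two vertices $x,y$ are \emph{linked} if $D_{xy}$ vanishes on $M$. A set $X$ is \emph{rigid} if every member of $M$ is trivial on $X$. We use two elementary facts.
\begin{itemize}
\item[(R1)] If $X$ contains $d+1$ affinely independent vertices and $D_{xy}(m)=0$ for all $x,y\in X$, then $m$ is trivial on $X$.
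\item[(R2)] An infinitesimal isometry is determined by its values at $d$ affinely independent points. So two rigid sets sharing $d$ such points have a rigid union.
\end{itemize}

\subsection{Local ranks}

Let $A$ be a set of edges of $F$ at a vertex $v$. Form $F_A$ from $F$ by deleting all edges that meet $\Gamma v$, except those in $\Gamma A$. The \emph{local rank} of $A$ is
\[
\lambda_v(A)=\rk F_A-\rk(F-\Gamma v).
\]
It is monotone and submodular in $A$. Sums over $F/\Gamma$, and over similar quotients below, run over orbit representatives.

\begin{lem}\label{lem:order}
Order the vertex orbits of $F$. Let $A_v$ be the set of edges from $v$ to $\Gamma v$ or to an earlier orbit. Then $\rk F\ge\sum_{v\in F/\Gamma}\lambda_v(A_v)$.
\end{lem}
\begin{proof}
Add the orbits in order. When $\Gamma v$ is added, the new equations are those of $\Gamma A_v$, and the old ones are among the equations of $F-\Gamma v$.
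\end{proof}

For $x\in\R^d$, let $p^x$ be the symmetric map that sends $v$ to $x$ and agrees with $p$ outside $\Gamma v$.

\begin{lem}\label{lem:move}
Suppose that the equations of $A$ at $p^x$ have rank $dr$ in the unknown $m_v$. Let $c$ be the codimension in $M(F-\Gamma v)$ of the space of motions that extend to motions of $(F_A,p^x)$. Then $\lambda_v(A)\ge dr+c$, with equality if $x=p_v$.
\end{lem}
\begin{proof}
Extensions are unique, so the motions of $(F_A,p^x)$ form a space of dimension $\dim M(F-\Gamma v)-c$. Hence the rank at $p^x$ is $\rk(F-\Gamma v)+dr+c$, and the rank at $p$ is at least as large.
\end{proof}

The next lemma gives the usual 0- and 1-extensions \cite{TW} in this setting.

\begin{lem}\label{lem:ext}
Let $A$ join $v$ to an affinely independent set $T$ disjoint from $\Gamma v$.
\begin{itemize}
\item[(a)] If $|T|\le d$, then $\lambda_v(A)\ge r|T|$.
\item[(b)] If $|T|=d+1$ and $D_{yz}$ is non-zero on $M(F-\Gamma v)$ for some $y,z\in T$, then $\lambda_v(A)\ge rd+1$.
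\end{itemize}
\end{lem}
\begin{proof}
For (a), take $x$ outside the affine hull of $T$. At $p^x$ the equations of $A$ have rank $r|T|$ in $m_v$. For (b), apply Lemma~\ref{lem:move} with $x$ the midpoint of $p_y$ and $p_z$. A motion that extends must satisfy $D_{yz}=0$, so $c\ge1$.
\end{proof}

\section{Sufficient connectivity conditions for rigidity}\label{sec:results}

The plane theorems of this section follow from Theorem~\ref{thm:plane}, and the theorems in $\R^d$ from Theorem~\ref{thm:high}.

\subsection{Forced symmetric rigidity}

\begin{thm}\label{thm:A}
Let $\Gamma$ be any finite subgroup of $O(2)$, and let $(\tG,p)$ be $\Gamma$-generic with $\tG$ 6-mixed-connected. In case $\Gamma$ contains a rotation of order at least $6$, assume also that $G$ is 2-edge-connected. Then $(\tG,p)$ is forced symmetric rigid.
\end{thm}

Theorem 3.1 of \cite{KS} covers $\C_s$, $\C_k$ and $\C_{(2k+1)v}$, and it needs the condition on $G$ whenever $|\Gamma|\ge6$. An example in \cite{KS} shows that this condition cannot be omitted for $\C_6$.

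Hypotheses of this form do not suffice in higher dimensions, however large the constants are.

\begin{ex}
Let $d\ge3$, write $\R^d=\CC\times\R^{d-2}$, and let $\Gamma$ multiply the first factor by the $k$-th roots of unity, $k\ge3$. Let $\tG=K_{k,k}$, with the orbits of $(z,y)$ and $(z',y')$ as its sides. Then $\tG$ is $k$-connected and $G$ is $k$-edge-connected. The edge lengths depend only on $z\overline{z'}$ and $|z|^2+|z'|^2+|y-y'|^2$. Replace $(z,z')$ by $(tz,z'/t)$ for real $t$ near $1$, and compensate by changing $|y-y'|$. This gives a non-trivial symmetric motion.
\end{ex}

The remedy is to count orbits.

\begin{thm}\label{thm:B}
Let $\Gamma$ be any finite subgroup of $O(d)$, and let $(\tG,p)$ be $\Gamma$-generic. If $\tG$ is $d(d+1)$-orbit-connected, then $(\tG,p)$ is forced symmetric rigid.
\end{thm}

The constants in both theorems are best possible for every group. To show this we adapt the construction of \cite{LY}.

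\begin{ex}\label{ex:LY}
For $n\ge3$, take an $n$-regular $n$-edge-connected graph $G_0$ with $N$ vertices that contains $n|\Gamma|$ disjoint cycles. The Cartesian product of $K_{n-1}$ and a long cycle will do, so $N$ can be arbitrarily large. For each $\gamma\in\Gamma$, use $n$ of the cycles and give one edge on each of them the gain $\gamma$. All other gains are trivial.

Delete any $n-1$ edges of $G_0$. What remains is connected, and the stabiliser of a component of its covering graph meets every conjugacy class of $\Gamma$. No proper subgroup of a finite group does this, so the covering graph is still connected.

Now let $n=d(d+1)-1$. Replace each vertex of $G_0$ by a copy of $K_n$ with trivial gains, and attach its $n$ edges to distinct vertices of the copy. The covering graph is $n$-orbit-connected. For $d=2$ it is therefore 5-mixed-connected, with a 2-edge-connected quotient. Moving each clique by an infinitesimal isometry gives a space of symmetric motions of dimension at least $\binom{d+1}{2}N-nN/2=N/2$. For large $N$ they cannot all be trivial.
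\end{ex}

\subsection{Infinitesimal rigidity: abelian groups in the plane}

\begin{thm}\label{thm:C}
Let $\Gamma$ be $\C_s$, $\C_{2v}$ or any $\C_k$, and let $(\tG,p)$ be $\Gamma$-generic. Assume that
\begin{itemize}
\item[(i)] if $|\Gamma|$ is odd, then $\tG$ is 6-mixed-connected;
\item[(ii)] if $|\Gamma|$ is even, then $\tG_\ell$ is 7-mixed-connected and $|V|\ge2$;
\item[(iii)] if $|\Gamma|\ge6$, then $G$ is 2-edge-connected.
\end{itemize}
Then $(\tG,p)$ is infinitesimally rigid.
\end{thm}

This contains the results of \cite{KS} for $\C_s$, $\C_2$ and $\C_k$ with $k<1000$ odd.

The condition $|V|\ge2$ cannot be dropped. Let $k\ge16$ be divisible by $4$, and join the even to the odd vertices of a regular $k$-gon centred at the origin. The velocities $m_v=\pm p_v$, with alternating signs, form a non-trivial motion. This is the classical flex of a bipartite framework on a conic \cite{BR}.

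Example~\ref{ex:LY} shows that $6$ is best possible in (i). The next example, modelled on one for $|\Gamma|=2$ in \cite{KS}, does the same for $7$ in (ii), for each of the groups concerned.

\begin{ex}
Choose an involution $\sigma\in\Gamma$ and a character $\chi$ with $\chi(\sigma)=-1$, and take $G_0$ as above with $n=3$. Replace each vertex by seven vertices, any two of which are joined by two edges with gains $1$ and $\sigma$. Attach the three old edges to distinct vertices.

The covering graph consists of blocks, each a $K_{14}$ minus a perfect matching, joined by pairs of edges. These edges are mutually disjoint. A deletion with $2|U|+|Z|\le5$ leaves each block connected and destroys at most two whole pairs. So the graph is 6-mixed-connected. It has no fixed edges, and its quotient is 2-edge-connected.

The infinitesimal isometries that are $\chi$-symmetric under $\langle\sigma\rangle$ form a space of dimension $2$. Hence the $\chi$-symmetric motions form a space of dimension at least $2N-3N/2$, which exceeds $3$ for large $N$.
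\end{ex}

\subsection{Infinitesimal rigidity: arbitrary groups and dimensions}

Let $r(\Gamma)$ be the largest degree of an irreducible complex representation of $\Gamma$.

\begin{thm}\label{thm:D}
Let $\Gamma$ be any finite subgroup of $O(d)$, and let $(\tG,p)$ be $\Gamma$-generic. If $\tG$ is $r(\Gamma)\,d(d+1)$-orbit-connected, then $(\tG,p)$ is infinitesimally rigid.
\end{thm}

For abelian groups the constant is $d(d+1)$, which is best possible by Example~\ref{ex:LY}. In the plane $r(\Gamma)\le2$, so 12-orbit-connectivity suffices for every group. By Jordan's theorem \cite{Isa}, $\Gamma$ has an abelian subgroup whose index is bounded in terms of $d$, and this index bounds $r(\Gamma)$. So in each dimension one constant serves all point groups.

It is natural to hope that the factor $r(\Gamma)$ can simply be removed. It cannot.

\begin{prop}\label{prop:E8}
Let $\Gamma$ be the Weyl group of type $E_8$, acting on the first factor of $\R^d=\R^8\times\R^{d-8}$. Let $s\ge1$ be an integer with $15s<\binom{d-7}{2}$ and $240s>d\ge9$. Then some $56s$-orbit-connected graph has $\Gamma$-generic realisations that are not infinitesimally rigid.
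\end{prop}

For $d=31$ and $s=18$ we have $56s=1008>992=d(d+1)$. For large $d$ we can take $56s=(\frac{28}{15}-o(1))\,d(d+1)$.

\begin{proof}
Take $K_{240s}$ with trivial gains. Add a perfect matching of new edges in which each of the $120$ reflections of $\Gamma$ is the gain of exactly $s$ edges.

A proper reflection subgroup of $\Gamma$ has a simply laced root system of rank at most $8$ other than $E_8$. By the classification of root systems \cite{Hum}, it contains at most $64$ reflections, the extreme case being $E_7+A_1$. After fewer than $56s$ vertices of the gain graph are deleted, at least $65$ reflections still occur as gains, and they generate $\Gamma$. So the covering graph is $56s$-orbit-connected. It consists of cliques $\gamma B$, $\gamma\in\Gamma$, and the lifts of the matching edges.

Let $\mathcal T$ be the space of infinitesimal isometries of $\R^{d-8}$, regarded as infinitesimal isometries of $\R^d$. Its dimension is $\binom{d-7}{2}$. Fix a non-zero $y\in\R^8$. Given a linear map $\Phi:\R^8\to\mathcal T$, move the clique $\gamma B$ by $S_\gamma=\Phi(\gamma^{-1}y)$.

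Consider a matching edge from $u$ to $v$ whose gain $\sigma$ has root $a$. Then $S_\gamma-S_{\gamma\sigma}=\Phi((1-\sigma)\gamma^{-1}y)$ is a multiple of $\Phi(a)$. Write $p'$ for the $\R^{d-8}$-component of $p$, which is constant on orbits. All lifts $\{\gamma u,\gamma\sigma v\}$ satisfy their constraints provided that
\[
\langle p'_u-p'_v,\Phi(a)(p'_u)\rangle=0 .
\]
These are $120s<8\dim\mathcal T$ linear conditions, so there is a solution $\Phi\ne0$. The vectors $\gamma^{-1}y$ span $\R^8$ and sum to zero, so the $S_\gamma$ are not all equal. Each clique affinely spans $\R^d$, and hence the motion is non-trivial.
\end{proof}

\section{Mixed-connectivity and rigidity in the plane}\label{sec:plane}

In this section $d=2$ and $\rho=\chi$ has degree one. A pair $\{v,\gamma v\}$ is \emph{null} if $\gamma$ is an involution with $\chi(\gamma)=-1$. For a null pair, $D_{v,\gamma v}$ vanishes on every $\chi$-symmetric field.

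\begin{thm}\label{thm:plane}
Let $(\tG,p)$ be $\Gamma$-generic and without null edges. Assume that
\begin{itemize}
\item[(i)] $\tG$ is 6-mixed-connected, and 7-mixed-connected if $\chi(\gamma)=-1$ for some involution $\gamma$;
\item[(ii)] $G$ is 2-edge-connected if $\chi\neq1$ or if $\Gamma$ contains a rotation of order at least $6$;
\item[(iii)] $|V|\ge2$ if $\chi\ne1$ and $|\Gamma|$ is even.
\end{itemize}
Then every $\chi$-symmetric motion of $\tG$ is trivial.
\end{thm}

Theorem~\ref{thm:A} is the case $\chi=1$. Theorem~\ref{thm:C} follows from Lemma~\ref{lem:irr} by applying Theorem~\ref{thm:plane} to $\tG_\ell$ and each character. Here (ii) is automatic when $|\Gamma|\le5$, since a bridge of $G$ would lift to a cut of at most five edges.

For the rest of the section, assume the hypotheses of Theorem~\ref{thm:plane} and suppose that $\tV$ is not rigid. We will obtain a contradiction by showing that $M=0$.

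\subsection{Bodies and stresses}

A \emph{body} is a maximal rigid set with at least three vertices. The group permutes the bodies, and two bodies share at most one vertex by (R2). Let $H_B$ be the stabiliser of a body $B$. Note that if $B$ contains a null pair $\{v,\gamma v\}$, then $\gamma B$ contains it too, and so $\gamma\in H_B$.

Let $\bar G$ be obtained from $\tG$ by adding all non-null pairs that lie in a body. Then $M(\bar G)=M$. An edge that lies in no body is a \emph{bar}. The \emph{pieces} at a vertex $v$ are the bodies containing $v$ and the bars at $v$. Each edge of $\bar G$ at $v$ belongs to exactly one piece.

Let $J$ be the quarter turn. For each linked pair $x,y$ there is a linear functional $\theta_{xy}$ on $M$ with
\[
m_x-m_y=\theta_{xy}(m)\,J(p_x-p_y).
\]
The functionals $\theta_{vx}$ and $\theta_{vy}$ coincide exactly when $\{v,x,y\}$ is rigid. Fix $m\in M$ at which distinct functionals take distinct values, and write $\theta_{xy}$ for $\theta_{xy}(m)$. Each piece $Q$ at $v$ then has an angular velocity $\theta_Q$, and different pieces at $v$ have different ones.

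For an edge $e=vu$ at $v$, put
\[
c_e=\bigl(p_v-p_u,\ \theta_e(p_v-p_u)\bigr)\in\CC^4 .
\]
The vectors of the edges in $Q$ lie in the plane $\Pi_Q=\{(a,\theta_Qa):a\in\CC^2\}$. Modulo $\Pi_Q$, the vector $c_e$ can be identified with $(\theta_e-\theta_Q)(p_v-p_u)$. So (G2) gives:
\begin{itemize}
\item[(K)] At most two edges at $v$ in $Q$, together with at most two edges at $v$ outside $Q$, have linearly independent vectors $c_e$.
\end{itemize}

Let $F$ be a symmetric subgraph of $\bar G$. A \emph{stress} of $F$ is a complex function $\omega$ on its edges with $\omega_{\gamma e}=\chi(\gamma)^{-1}\omega_e$ and $\sum_u\omega_{vu}(p_v-p_u)=0$ at each vertex $v$. Stresses correspond to the linear dependencies among the equations of $F$, with the orbit $\Gamma e$ receiving the coefficient $|\Gamma e|\,\omega_e$. Indeed, there are no null edges, so a function with the first property can be prescribed freely on orbit representatives. For such a function and any $\chi$-symmetric field $m'$ we have
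\[
\sum_e\omega_eD_e(m')=\sum_v\Bigl\langle\sum_u\omega_{vu}(p_v-p_u),\,m'_v\Bigr\rangle ,
\]
and the terms on both sides are constant on orbits.

The next lemma uses differentiation at a generic point, in the manner of Connelly \cite{Con}.

\begin{lem}\label{lem:stress}
Every stress $\omega$ of $F$ satisfies $\sum_{e\ni v}\omega_ec_e=0$ at each vertex $v$. Consequently, if the edges of $\Gamma A$ at $v$ have independent vectors $c_e$, then $\lambda_v(A)$ is the number of edge orbits in $\Gamma A$.
\end{lem}
\begin{proof}
Let $q$ be any symmetric map. The rank of $F$ is maximal at $p$, so it is constant along $p+tq$ for small $t$. Hence $m$ extends to a differentiable family of $\chi$-symmetric motions of $(F,p+tq)$. Differentiating at $t=0$ gives
\[
\langle q_x-q_y,m_x-m_y\rangle+D_{xy}(\dot m)=0
\]
on each edge. Multiply by $\omega_{xy}$ and sum. The second terms cancel, which leaves $\sum_v\langle q_v,f_v\rangle=0$ with $f_v=\sum_u\omega_{vu}(m_v-m_u)$. Since $f_{\gamma v}=\gamma f_v$ and $q$ is arbitrary on orbit representatives, every $f_v$ is zero. This says that $\sum_u\omega_{vu}\theta_{vu}(p_v-p_u)=0$, and the first claim follows.

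Under the hypothesis of the second claim, every stress of $F_A$ therefore vanishes on $\Gamma A$. So the equations of $\Gamma A$ are independent modulo those of $F-\Gamma v$.
\end{proof}

\subsection{Counting degrees of freedom}

Call a vertex \emph{plain} if it lies in exactly one body and at most one bar, and a \emph{joint} otherwise. Give each body the weight $w=2$ and each bar the weight $w=1$. Since $\tG$ has minimum degree at least $6$, the pieces at a joint have total weight at least $4$.

Let $P$ be the set of joints, and put $P_B=P\cap B$. From now on $F$ is the subgraph of $\bar G$ induced by $P$. For a joint $v$, let $\lambda(v)$ be the local rank of all edges of $F$ at $v$, and $\ell(v)$ that of the loop edges of $F$ at $v$.

For a piece $Q$ at a joint $v$, let $f(v,Q)$ be the number of edges of $F$ at $v$ that belong to $Q$. Define its \emph{credit} by
\[
b(v,Q)=\begin{cases}w(Q)-f(v,Q)&\text{if $Q$ is a bar or a body with at most two joints,}\\0&\text{otherwise.}\end{cases}
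\]
Credits are non-negative. Put $b(v)=\sum_Qb(v,Q)$.

\begin{lem}\label{lem:count}
We have $2\dim M\le\sum_{v\in P/\Gamma}\bigl(4-\lambda(v)-\ell(v)-b(v)\bigr)$.
\end{lem}
\begin{proof}
Let $E_0$ be the set of bars with a plain end. Apply Lemma~\ref{lem:stress} at a plain vertex, modulo the plane of its body. This shows that every stress of $\bar G$ vanishes on $E_0$. Thus $\dim M=\dim M(\bar G-E_0)-|E_0/\Gamma|$.

By (R1), a motion of $\bar G-E_0$ is trivial on each body. Let $s_B$ be the dimension of the space of infinitesimal isometries that are $\chi$-symmetric under $H_B$ and vanish on $P_B$. The kernel of the restriction $M(\bar G-E_0)\to M(F)$ has dimension at most $\sum_Bs_B$, where $B$ runs over representatives of the orbits of bodies. Hence
\begin{equation}\label{eq:dim}
\dim M\le2|P/\Gamma|-\rk F+\sum_Bs_B-|E_0/\Gamma| .
\end{equation}

Apply Lemma~\ref{lem:order} to an ordering and to its reverse. The two resulting edge sets at $v$ cover all edges at $v$ and intersect in the loop edges. By submodularity,
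\[
2\rk F\ge\sum_{v\in P/\Gamma}(\lambda(v)+\ell(v)).
\]
Let $\beta_B$ be the number of $H_B$-orbits of plain vertices of $B$ that lie on a bar. Counting the ends of edges in $E_0$ gives
\[
2|E_0/\Gamma|\ge\sum_B\beta_B+\sum_{v\in P/\Gamma}\ \sum_{Q\text{ a bar}}b(v,Q).
\]
The orbits of incident pairs (joint, body) can be listed either by joints or by bodies. So it remains to prove, for each body $B$ with stabiliser $H$, that
\begin{equation}\label{eq:body}
\beta_B-2s_B\ge\sum_{v\in P_B/H}b(v,B).
\end{equation}

If $|P_B|\ge3$, then $s_B=0$ and the right side is zero. So let $|P_B|\le2$. Deleting $P_B$ and the bars at the plain vertices of $B$ separates these vertices from $\tV\setminus B$. By (i),
\[
2|P_B|+|H|\beta_B\ge6,
\]
and the bound is $7$ if $\chi(\gamma)=-1$ for some involution. Recall that $H$ acts freely on $P_B$.

\emph{Case $|P_B|=2$.} Here $s_B=0$. If $H$ is trivial, then $P_B$ is not null, the right side of \eqref{eq:body} is $2$, and $\beta_B\ge2$. If $|H|=2$ and $P_B$ is not null, the right side is $1$ and $\beta_B\ge1$. If $P_B$ is null, the right side is $2$ and $2\beta_B\ge3$.

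\emph{Case $|P_B|=1$.} Here $H$ is trivial, $s_B=1$, the right side is $2$, and $\beta_B\ge4$.

\emph{Case $P_B=\emptyset$.} We need $\beta_B\ge2s_B$. As an $H$-module, the space of infinitesimal isometries is the sum of the standard representation and the determinant. Thus $s_B=3$ if $H$ is trivial, $s_B=2$ if $|H|=2$ and $\chi$ is non-trivial on $H$, and $s_B\le1$ otherwise. In the first two situations $\beta_B\ge6$ and $\beta_B\ge4$, respectively.

The only possible failure is therefore $s_B=\beta_B=1$, which forces $|H|\ge6$. If $\chi=1$, then $s_B=1$ implies that $H$ is not dihedral, so $H$ is generated by a rotation. By (ii), $G$ is 2-edge-connected for every $\chi$. Only one orbit of bars meets $\Gamma B$, and it is not a bridge of $G$, so $\Gamma B=\tV$. Now $P=\emptyset$, and \eqref{eq:dim} gives $\dim M\le1-1=0$. This contradicts the assumption that $\tV$ is not rigid.
\end{proof}

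\subsection{Local ranks at the joints}

Two kinds of joint need more than (K). For the first we use the special position of the X-replacement operation \cite{TW}.

\begin{lem}\label{lem:six}
If a joint $v$ lies in no body and on six non-loop edges of $F$, then $\lambda(v)\ge4$.
\end{lem}
\begin{proof}
Let $A=\{vu_1,\dots,vu_6\}$ be these edges. By (K) and Lemma~\ref{lem:stress} we have $\lambda_v(A)\ge3$. Suppose that equality holds. Regard $D_{ij}=D_{u_iu_j}$ as a functional on $M'=M(F-\Gamma v)$. No two of the $u_i$ are linked, since $v$ is in no body. So every $D_{ij}$ is non-zero.

Suppose that $i,j,k,l$ are distinct and that the lines $u_iu_j$ and $u_ku_l$ meet at a point $x$. By (G2), $x$ is none of the four vertices. A motion that extends at $p^x$ satisfies $D_{ij}=D_{kl}=0$. Lemma~\ref{lem:move} gives $c\le1$, so $D_{ij}$ and $D_{kl}$ are proportional.

Now take distinct $i,j,k$. The other three vertices span three pairwise non-parallel lines, one of which meets both $u_iu_j$ and $u_iu_k$. Hence $D_{ij}$ and $D_{ik}$ are proportional, and therefore so are all the $D_{ij}$.

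Choose $m'\in M$ with $D_{12}(m')\ne0$. By (R1), each member of $M'$ is the sum of a multiple of $m'$ and a motion that is trivial on $\{u_1,\dots,u_6\}$. Both summands extend to $F_A$ at $p$. Lemma~\ref{lem:move} now gives $\lambda_v(A)=2$, a contradiction.
\end{proof}

\begin{lem}\label{lem:loops}
Suppose that $\ell(v)=1$ and that the loop edges of $F$ at $v$ do not all belong to one piece. Then:
\begin{itemize}
\item[(a)] $\chi\ne1$, and these edges are not fixed and belong to pairwise different pieces;
\item[(b)] if $|\Gamma|$ is odd, there are at most two of them;
\item[(c)] if $v$ lies on $j\le2$ given non-loop edges of $F$, then $\lambda(v)\ge1+j$.
\end{itemize}
\end{lem}
\begin{proof}
For $y\in\CC^2$ write $y^\pm=y_1\pm iy_2$, and define $\mu_\pm$ by $m_v^\pm=\mu_\pm p_v^\pm$. Consider a loop edge $\{v,\gamma v\}$, where $\gamma$ is the rotation through $\phi$. Put $\zeta=e^{i\phi}$ and $\xi=\chi(\gamma)$, and let $\theta$ be the angular velocity of the edge. The two coordinates of $m_{\gamma v}-m_v=\theta J(p_{\gamma v}-p_v)$ give
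\begin{equation}\label{eq:loop}
(\xi\zeta-1)\mu_+=(\xi-\zeta)\mu_-=i\theta(\zeta-1).
\end{equation}
The first equality is the constraint imposed by the edge. Its coefficients are not both zero, because the edge is not null.

A loop edge given by a reflection requires $m_v$ to be parallel to the mirror. By genericity, this constraint is independent of the constraint of any other loop edge at $v$. Since $\ell(v)=1$ and there are at least two loop edges, they are all given by rotations.

(a) If $\mu_+\mu_-=0$, then $\theta=0$ for every loop edge. If $\mu_-=-\mu_+\ne0$, then $(\xi-1)(\zeta+1)=0$. As the edge is not null, this gives $\xi=1$ and $i\theta=\mu_+$. In both cases all loop edges would belong to one piece. Therefore
\[
\mu_+\mu_-(\mu_++\mu_-)\ne0 .
\]
By \eqref{eq:loop} this excludes $\xi=1$. So $\chi\ne1$, and no loop edge is given by the half-turn. Eliminating $\xi$ from \eqref{eq:loop} yields
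\[
\zeta\,(1+i\theta/\mu_-)=i\theta/\mu_+-1 .
\]
The two sides cannot both vanish, since $\mu_+\ne-\mu_-$. Thus $\theta$ determines $\zeta$, which proves (a).

(b) Put $\kappa=\mu_+/\mu_-$. Each loop edge satisfies $\xi-\zeta=\kappa(\xi\zeta-1)$, and $\xi\zeta\ne1$ because $\zeta^2\ne1$. So $\kappa$ lies in the field generated by the $|\Gamma|$-th roots of unity. As $|\Gamma|$ is odd, this field has an automorphism $\varphi$ that squares these roots. Applying $\varphi$ and dividing by the original equation gives $\xi+\zeta=\kappa'(\xi\zeta+1)$, where $\kappa'=\varphi(\kappa)/\kappa$ does not depend on the edge. Eliminating $\xi$ gives
\[
(\kappa+\kappa')(\zeta^2+1)=2(1+\kappa\kappa')\zeta .
\]
This has at most two solutions $\zeta$ unless $\kappa^2=1$. We know that $\kappa\ne-1$. Also $\kappa=1$ would give $\xi=-1$, which is impossible for a group of odd order.

(c) Let $A$ consist of one loop edge and the given edges $vu_i$. Define a linear map $g$ by $(gx)^\pm=\mu_\pm x^\pm$. At $p^x$, for $x\ne0$, the loop edge confines the velocity of $v$ to $\CC gx$. Put
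\[
q_i(x)=\langle x-p_{u_i},gx\rangle=\tfrac12\bigl((\mu_++\mu_-)x^+x^--\mu_+p_{u_i}^-x^+-\mu_-p_{u_i}^+x^-\bigr).
\]
All three coefficients are non-zero, so $q_i$ is irreducible. For $j\ge1$, Lemma~\ref{lem:move} applies whenever $q_1(x)\ne0$, and it gives $\lambda_v(A)\ge2$.

Suppose that $j=2$ and $\lambda_v(A)=2$. Then the restriction of $m$ to $F-\Gamma v$ extends for all such $x$. This gives the polynomial identity
\[
q_2(x)\,\langle x-p_{u_1},m_{u_1}\rangle=q_1(x)\,\langle x-p_{u_2},m_{u_2}\rangle .
\]
The irreducible quadratics $q_1$ and $q_2$ are not proportional, since $p_{u_1}\ne p_{u_2}$. Hence $m_{u_1}=m_{u_2}=0$. By (G2) this forces $m_v=0$, contrary to $\mu_+\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
By Lemma~\ref{lem:count}, it is enough to show that each joint $v$ satisfies
\begin{equation}\label{eq:goal}
\lambda(v)+\ell(v)+b(v)\ge4 .
\end{equation}
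We first claim that
\begin{equation}\label{eq:piece}
f(v,Q)+b(v,Q)\ge w(Q)\quad\text{unless $Q$ contains a fixed edge of $F$ at $v$.}
\end{equation}
The inequality can fail only for a body $B$ with $|P_B|\ge3$ and $f(v,B)\le1$. In that case $v$ forms a null pair with another vertex of $B$, so $|H_B|\ge2$. All such vertices lie in $H_Bv$. A second $H_B$-orbit in $P_B$ would thus give $f(v,B)\ge2$, so $P_B=H_Bv$ and $|H_B|\ge3$. Some $\gamma\in H_B\setminus\{1\}$ gives a non-null pair $\{v,\gamma v\}$, because $\chi$ cannot equal $-1$ on two elements and on their product. Since $f(v,B)\le1$, we have $\gamma=\gamma^{-1}$. This proves the claim.

Suppose that a piece $Q$ contains all loop edges of $F$ at $v$, possibly none. The other pieces have total weight at least $2$. By \eqref{eq:piece}, there is a set $A_Q$ of at most two non-loop edges of $F$ at $v$, outside $Q$, with
\[
|A_Q|+b(v)-b(v,Q)\ge2 .
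\]

\emph{Case 1: $F$ has no loop edge at $v$, and $v$ lies in a body $Q$.} Add $\min\{2,f(v,Q)\}$ edges of $Q$ to $A_Q$. Then (K), Lemma~\ref{lem:stress} and \eqref{eq:piece} give $\lambda(v)+b(v)\ge4$.

\emph{Case 2: $F$ has no loop edge at $v$, and $v$ lies in no body.} At least $6-b(v)$ bars at $v$ are in $F$, and any three of them have independent vectors by (K). This gives \eqref{eq:goal} if $b(v)\ge1$. If $b(v)=0$, use Lemma~\ref{lem:six}.

\emph{Case 3: $F$ has loop edges at $v$, all in one piece $Q$.} The orbit of one of them has at most two edges at $v$. By (K) and Lemma~\ref{lem:stress}, we have $\ell(v)\ge1$ and $\lambda(v)\ge1+|A_Q|$. This gives \eqref{eq:goal}.

\emph{Case 4: $F$ has loop edges at $v$ in different pieces.} Again $\ell(v)\ge1$. If $\ell(v)\ge2$, then \eqref{eq:goal} holds since $\lambda(v)\ge\ell(v)$. So we may assume that Lemma~\ref{lem:loops} applies. Let $\nu$ be $b(v)$ plus the number of non-loop edges of $F$ at $v$. By part (c) of that lemma, it suffices to show that $\nu\ge2$.

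By part (a) and \eqref{eq:piece}, each body at $v$ contributes at least $1$ to $\nu$, and at least $2$ if it contains no loop edge at $v$. If a body $B$ contains the loop edge $\{v,\gamma v\}$, then $\gamma^{-1}B$ contains the different loop edge $\{v,\gamma^{-1}v\}$, and so is a second body at $v$. Hence $\nu\ge2$ whenever $v$ lies in a body.

If $v$ lies in no body, then $\nu$ is the number of non-loop edges of $\tG$ at $v$. As $\chi\ne1$, hypothesis (ii) gives $\nu\ge2$ unless $|V|=1$. If $|V|=1$, then $|\Gamma|$ is odd by (iii), and part (b) contradicts the fact that $v$ has degree at least $6$.
\end{proof}

\section{Orbit-connectivity and rigidity in all dimensions}\label{sec:high}

\begin{thm}\label{thm:high}
Let $\rho$ be a representation of $\Gamma\le O(d)$ of degree $r$, and let $(\tG,p)$ be $\Gamma$-generic. If $\tG$ is $rd(d+1)$-orbit-connected, then every $\rho$-symmetric motion of $\tG$ is trivial.
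\end{thm}

Theorem~\ref{thm:B} is the case $\rho=1$, and Theorem~\ref{thm:D} follows by Lemma~\ref{lem:irr}.

The expectation estimates below are due to Vill\'anyi \cite{Vil} in the non-symmetric case; see \cite{JJV} for a general treatment. His proof deletes simplicial vertices by induction, using that this preserves connectivity. We avoid the corresponding step for orbits by discarding all simplicial vertices at once.

Put $n=rd(d+1)$, and suppose that $\tV$ is not rigid. Let $N(v)$ be the set of vertices outside $\Gamma v$ that are linked to $v$. It meets at least $n$ orbits. Call $v$ \emph{simplicial} if $N(v)\cup\{v\}$ is rigid, and let $P$ be the invariant set of non-simplicial vertices.

In this section a \emph{body} is a maximal rigid set that meets at least $d+1$ orbits. By (G1) and (R2), the intersection of two bodies meets at most $d-1$ orbits. For a simplicial vertex $z$, the set $N(z)\cup\{z\}$ lies in a body $B(z)$. This is the only body containing $z$, because any such body $B$ has $B\setminus\Gamma z\subseteq N(z)$.

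\begin{lem}\label{lem:boundary}
If $z$ is simplicial, then $B(z)\cap P$ meets at least $n$ orbits. In particular, $P\ne\emptyset$.
\end{lem}
\begin{proof}
Write $B=B(z)$, and let $U\subseteq P$ be the union of the orbits that meet $B\cap P$. Suppose that there are fewer than $n$ of them. Each vertex of $B\setminus U$ is simplicial, so all its non-loop edges stay in $B$. Since $z\in B\setminus U$, orbit-connectivity gives $\tV\setminus U\subseteq B$. In particular, for every $\gamma$ the simplicial vertex $\gamma z$ lies in both $B$ and $\gamma B$, so $\gamma B=B$. But then $U\subseteq B$ as well, and $B=\tV$ is rigid, a contradiction.
\end{proof}

\begin{lem}\label{lem:types}
Each $v\in P$ has one of the following properties.
\begin{itemize}
\item[(I)] There is a set $X\subseteq N(v)\cap P$ of $n$ vertices from different orbits, two of which are not linked.
\item[(II)] There are a body $B$, a set $X\subseteq N(v)\cap P\cap B$ of $n-1$ vertices from different orbits, and a vertex $u\in(N(v)\cap P)\setminus B$.
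\end{itemize}
\end{lem}
\begin{proof}
Suppose that (I) fails. We first find a body $B$ containing $v$ such that $B\cap P$ meets at least $n$ orbits. If $N(v)$ contains a simplicial vertex $z$, take $B(z)$. Otherwise choose $n$ vertices of $N(v)\subseteq P$ from different orbits. They are pairwise linked, so by (R1) they lie in a body together with $v$. In either case $B$ contains a suitable set $X$.

As $v$ is not simplicial, there is a vertex $u_0\in N(v)\setminus B$. If $u_0\in P$, take $u=u_0$. Otherwise $B'=B(u_0)$ is a second body containing $v$. The set $B'\cap P$ meets at least $n$ orbits, while $B\cap B'$ meets at most $d-1$. Take $u\in B'\cap P$ in an orbit that misses $B\cap B'$. Then $u\notin B$ and $u\notin\Gamma v$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Let $F$ be the graph on $P$ whose edges are the linked pairs from different orbits. Every member of $M$ restricts to a motion of $F$. Order the orbits of $F$ uniformly at random, and define $A_v$ as in Lemma~\ref{lem:order}. We show that $\mathbb E\,\lambda_v(A_v)\ge rd$ for each $v\in P$.

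Take $X$ from Lemma~\ref{lem:types}. Let $S$ be the set of its members whose orbits precede $\Gamma v$, and put $j=|S|$. Then $j$ is uniform on $\{0,\dots,|X|\}$, and given $j$, the set $S$ is a uniform $j$-subset of $X$. Hence
\[
\mathbb E\bigl[r\min\{j,d\}\bigr]=rd-\frac{r\binom{d+1}{2}}{|X|+1}=rd-\frac{n}{2(|X|+1)} .
\]
By (G1) and Lemma~\ref{lem:ext}(a), we always have $\lambda_v(A_v)\ge r\min\{j,d\}$.

Suppose that (II) holds. We claim that this bound improves by $1$ whenever $\Gamma u$ precedes $\Gamma v$. Let $T$ consist of $u$ and $\min\{j,d\}$ members of $S$. It is affinely independent by (G1), even if $u$ shares an orbit with a member of $S$. For $j<d$, use Lemma~\ref{lem:ext}(a). For $j\ge d$, some pair in $T$ is not linked, since otherwise (R1) and (R2) would put $u$ in $B$. So Lemma~\ref{lem:ext}(b) applies, and the claim follows. Therefore
\[
\mathbb E\,\lambda_v(A_v)\ge rd-\frac12+\frac12=rd .
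\]

Suppose that (I) holds. By Lemma~\ref{lem:ext}(b), the bound improves by $1$ whenever $j\ge d+1$ and $S$ is not rigid. Let $\pi_j$ be the probability that a uniform $j$-subset of $X$ is not rigid, so that $\pi_n=1$. By (R2), a non-rigid subset of size $j\ge d+2$ has at most one rigid subset of size $j-1$. Hence $\pi_{j-1}\ge\frac{j-1}{j}\pi_j$, and so $\pi_j\ge j/n$ for $d+1\le j\le n$. Therefore
\[
\mathbb E\,\lambda_v(A_v)\ge rd-\frac{n}{2(n+1)}+\frac1{n+1}\sum_{j=d+1}^n\frac jn
=rd+\frac{1}{2(n+1)}\Bigl(1-\frac{d(d+1)}{n}\Bigr)\ge rd .
\]

Lemma~\ref{lem:order} now gives $\rk F\ge rd\,|P/\Gamma|$, that is, $M(F)=0$. So every member of $M$ vanishes on $P$, and all pairs in $P$ are linked. But $P$ is non-empty, and each of (I) and (II) provides a pair in $P$ that is not linked. This is a contradiction.
\end{proof}

\section{Further work}

The main question left open is the best constant for infinitesimal rigidity when $\Gamma$ is not abelian. For the dihedral groups of order at least $6$ in the plane, we have only the 12-orbit-connectivity condition of Theorem~\ref{thm:D}. We do not know whether the hypotheses of Theorem~\ref{thm:C} suffice for these groups. Theorem~\ref{thm:plane} shows that any counterexample must have a flex belonging to a two-dimensional representation.

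In $\R^d$, Proposition~\ref{prop:E8} shows that a constant valid for all groups must be at least $(\frac{28}{15}-o(1))d^2$. Our upper bound involves $r(\Gamma)$, which can grow much faster than any polynomial in $d$. It would be interesting to know whether $O(d^2)$-orbit-connectivity always suffices.

One may also ask for a mixed version of Theorem~\ref{thm:B} for $d\ge3$, and for versions of all the theorems in which the action on the vertices is not free.

\end{document}
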